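\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\Kr}{\mathsf{Krein}}
\newcommand{\hKr}{\widehat{\mathsf{Krein}}}
\newcommand{\Imp}{\mathsf{Improved}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Short Proof of Razborov's Bound on Common Neighbourhoods in
Regular Triangle-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a triangle-free graph on $n$ vertices is regular of degree
$\rho n\leq n/3$, and that every two non-adjacent vertices have at least $an$
common neighbours. How large can $a$ be? Razborov proved an upper bound made
of seven algebraic pieces and attained by the Clebsch, Petersen and
Higman--Sims graphs. We deduce it from two short arguments. The first examines
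three independent vertices with the largest common neighbourhood, and the
second is a single application of an inequality of Cauchy--Schwarz type. The
proof is self-contained and can be checked by hand. It also replaces three of
the seven pieces by the stronger bound $a\leq\rho/3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Most known restrictions on triangle-free strongly regular graphs come from
their eigenvalues; see Biggs \cite{Big} for an account that includes the Krein
conditions. Razborov \cite{Raz} discovered that some of these restrictions
survive when common neighbourhoods of non-adjacent vertices are only required
to be large, rather than equal in size. The purpose of this paper is to give a
simpler proof of his main theorem.

\bigskip
We first recall the problem. Let $G$ be a finite simple graph on $n$ vertices,
and let $N(v)$ denote the neighbourhood of $v$. We call $G$
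{\em $\rho$-regular} if all its degrees are equal to $\rho n$. Put
$$
a(G)\df\min_{uv\notin E(G)}\frac{|N(u)\cap N(v)|}{n},
$$
and let $a(\rho)$ be the supremum of $a(G)$ over all triangle-free
$\rho$-regular graphs.\footnote{It is shown in \cite{Raz} that the supremum is
attained. We do not need this.} Razborov's theorem says that
$a(\rho)\leq a_0(\rho)$ for $\rho\leq 1/3$, where $a_0$ is the function
reproduced in Theorem \ref{thm:main} below. Equality holds at $\rho=11/50$
(Higman--Sims), $\rho=3/10$ (Petersen) and $\rho=5/16$ (Clebsch).

The original proof starts from a pair of non-adjacent vertices with the
smallest common neighbourhood. For larger $\rho$ it splits according to
whether this neighbourhood consists of two, three, or at least four classes of
twins, and goes through more than a dozen claims. For smaller $\rho$ it
constructs two different dual solutions of a quadratic optimization problem.
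One more optimization is needed in between, and several verifications are
left to a Maple worksheet. Let us explain what we change and what we keep.

\begin{remark}\label{rem:comb}
In the combinatorial part we start instead from a {\em triple} of independent
vertices with the {\em largest} common neighbourhood. If $a(G)>\rho/3$, this
choice forces the vertices adjacent to exactly one member of the triple to
form a hexagon. The hexagon provides a pair with at most two classes of common
neighbours, and so the two difficult cases of \cite{Raz} never have to be
considered. The reduction of twins, Claim \ref{clm:twins}, the partition by
adjacency to three vertices together with \eqref{eq:private}, and the final
covering by four neighbourhoods all come from \cite[Sections 4 and 5.1]{Raz}.
\end{remark}

\begin{remark}\label{rem:anal}
In the analytical part we keep Razborov's partition of the vertex set and his
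counting estimates \cite[Section 5.2.1]{Raz}, which appear in an equivalent
form as Claim \ref{clm:counts}. We add one pointwise constraint, the bound
$q\leq b$ in Claim \ref{clm:pointwise}. With it the optimization problem
becomes an instance of Milne's inequality \cite{Mil}, which takes one line to
prove.
\end{remark}

\begin{remark}
We are not aware of any proof of the theorem other than the original one.
Among related results, Wang, Yang and Zhao \cite{WYZ} showed, without assuming
regularity, that triangle-free graphs with $a(G)>1/8$ are homomorphic to
$C_5$. Ihringer \cite{Ihr} gave spectral versions of the Krein conditions for
graphs that need not be strongly regular. No result from the literature is
used below without proof.
\end{remark}

\section{Preliminaries}\label{sec:prel}

Two vertices are {\em twins} if they have the same neighbourhood. Given a
triangle-free $\rho$-regular graph, we contract every class of twins to a
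single vertex $v$, and we let its weight $\mu(v)>0$ be the fraction of
vertices in that class. The resulting graph is triangle-free, distinct
vertices in it have distinct neighbourhoods, and $\mu$ is a probability
measure with $\mu(N(v))=\rho$ for all $v$. All our arguments take place in
this weighted graph.

We write
$$
d(u,v)\df\mu(N(u)\cap N(v)),\qquad d(u,v,w)\df\mu(N(u)\cap N(v)\cap N(w)).
$$
Then $a\df a(G)$ is the minimum of $d(u,v)$ over non-adjacent $u,v$. Here we
allow $u=v$, which is harmless since $d(u,u)=\rho$. Thus we have the following
two facts, to be used without further comment:
\begin{center}
{\em adjacent vertices have disjoint neighbourhoods;\\
non-adjacent vertices $u,v$ satisfy $d(u,v)\geq a$.}
\end{center}
An {\em independent triple} consists of three {\bf distinct} pairwise
non-adjacent vertices.

\section{The statement of the main result}

The definitions here are those of \cite{Raz}. Let
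\begin{align*}
f_K(\rho,a)&\df a^3+(3\rho-4)a^2+(5\rho-1)a-4\rho^3+\rho^2,\\
g_K(\rho,a)&\df a^4+a^3\bigl((4\sqrt2-8)\rho+7-4\sqrt2\bigr)
 +a^2\rho\bigl((6-4\sqrt2)\rho+8\sqrt2-13\bigr)\\
&\qquad+a\rho\bigl(\rho^2+(15-10\sqrt2)\rho+2\sqrt2-3\bigr)
 +\rho^3\bigl((8\sqrt2-12)\rho+3-2\sqrt2\bigr).
\end{align*}
Denote by $\Kr(\rho)$ and $\hKr(\rho)$ the largest roots of $f_K(\rho,\cdot)$
and $g_K(\rho,\cdot)$, respectively, in the interval
$$
J_\rho\df\Bigl[\rho^2,\ \frac{\rho^2}{1-\rho}\Bigr].
$$
For $0<\rho\leq1/3$, both polynomials are negative at the right end of
$J_\rho$: their values there are $-\rho^5(1-2\rho)/(1-\rho)^3$ and
$-\rho^7(1-2\rho)/(1-\rho)^4$. By the intermediate value theorem, for
$z\in J_\rho$ we therefore have
\begin{equation}\label{eq:roots}
f_K(\rho,z)\geq0\ \Longrightarrow\ z\leq\Kr(\rho),\qquad
g_K(\rho,z)\geq0\ \Longrightarrow\ z\leq\hKr(\rho),
\end{equation}
the existence of the root being part of the conclusion. In particular,
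$\Kr(\rho)$ exists because
$f_K(\rho,\rho^2)=\rho^3\bigl(\rho^3+(1-\rho)(1-3\rho)\bigr)>0$.

Further, let
$$
\Imp(\rho)\df\frac{15-22\rho-2\sqrt{242\rho-27-508\rho^2}}{74},
$$
$$
\rho_0\df\frac{3(10-\sqrt2)}{98}=\frac3{10+\sqrt2}\approx0.263,\qquad
\rho_2\df\frac{66+2\sqrt{13}}{269}\approx0.272,
$$
and let $\rho_1\approx0.271$ be the solution of
$g_K\bigl(\rho,\frac{1-3\rho}2\bigr)=0$ lying between them. Its exact value
will play no role.

\begin{theorem}[Razborov \cite{Raz}]\label{thm:main}
If $\rho\leq1/3$, then $a(\rho)\leq a_0(\rho)$, where
$$
a_0(\rho)\df
\begin{cases}
\Kr(\rho), & \rho\in[0,\rho_0]\\
\hKr(\rho), & \rho\in[\rho_0,\rho_1]\\
(1-3\rho)/2, & \rho\in[\rho_1,\rho_2]\\
\Imp(\rho), & \rho\in[\rho_2,9/32]\\
\rho/3, & \rho\in[9/32,3/10]\\
2\rho-1/2, & \rho\in[3/10,5/16]\\
2\rho/5, & \rho\in[5/16,1/3].
\end{cases}
$$
\end{theorem}

What we actually prove is stronger and easier to state.

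\begin{theorem}\label{thm:strong}
Let $G$ be a triangle-free $\rho$-regular graph with $\rho\leq1/3$, and let
$a=a(G)$.
\begin{enumerate}
\item[\rm(a)] If $a>\rho/3$, then $a\leq 2\rho/5$ and $a\leq2\rho-1/2$.
\item[\rm(b)] $a\leq\Kr(\rho)$.
\end{enumerate}
\end{theorem}

Since $2\rho-1/2\leq\rho/3$ for $\rho\leq3/10$, part (a) gives
$a(\rho)\leq\rho/3$ for all $\rho\leq3/10$. This is strictly better than
$a_0(\rho)$ when $\rho_0<\rho<9/32$.

\section{The proof of Theorem \ref{thm:main}}

We prove the two parts of Theorem \ref{thm:strong} in Sections \ref{sec:comb}
and \ref{sec:krein}, which are independent of each other, and we compare the
result with $a_0$ in Section \ref{sec:compare}. We use the weighted graph of
Section \ref{sec:prel}, and we assume that $a>0$ as otherwise there is nothing
to prove.

\subsection{$a>\rho/3$: an extremal triple}\label{sec:comb}

Throughout this section we assume that
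\begin{equation}\label{eq:third}
\rho<3a.
\end{equation}

\begin{claim}\label{clm:twins}
If $u\neq v$, then $d(u,v)<2a$.
\end{claim}
\begin{proof}
As $u,v$ are not twins, we may assume that some vertex $z$ is adjacent to $u$
but not to $v$. Then $N(z)\cap N(v)$ has measure at least $a$ and misses
$N(u)$. Hence $d(u,v)\leq\rho-a<2a$.
\end{proof}

Let us check that an independent triple exists. Take an edge $uw$. Since
$2\rho<1$, there is a vertex $v\notin N(u)\cup N(w)$; it is distinct from $u$
and not adjacent to it. Let $w'$ be a common neighbour of $u$ and $v$. The set
$N(u)\cup N(v)\cup N(w')$ contains $u,v$ and has measure at most $3\rho-a<1$,
and any vertex outside it completes $u,v$ to an independent triple.

Now choose an independent triple $w_1,w_2,w_3$ for which
$$
t\df d(w_1,w_2,w_3)
$$
is {\bf as large as possible}. Below, $i,j,k$ stand for $1,2,3$ in any order.
Let $V_i$, $V_{ij}$ and $V_{123}$ be the sets of vertices whose neighbours in
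the triple are exactly those named in the subscript. Then $\mu(V_{123})=t$ and
\begin{equation}\label{eq:degree}
\mu(V_i)+\mu(V_{ij})+\mu(V_{ik})+t=\mu(N(w_i))=\rho.
\end{equation}
A vertex of $V_{jk}$ has no neighbours in $N(w_j)\cup N(w_k)$. Therefore
\begin{equation}\label{eq:private}
y\in V_{jk}\ \Longrightarrow\ N(y)\cap N(w_i)\subseteq V_i
\ \text{ and }\ \mu(V_i)\geq a.
\end{equation}

\begin{claim}\label{clm:matching}
The edges between $V_i$ and $V_j$ form a perfect matching. Moreover, every
$x\in V_i$ satisfies
\begin{equation}\label{eq:weights}
\mu(x)+\mu(V_{ij})\geq a,\qquad \mu(x)+\mu(V_{ik})\geq a,\qquad \mu(x)+t\geq a.
\end{equation}
\end{claim}
\begin{proof}
Let $u\in V_j$, and suppose that $u$ has two distinct neighbours
$x,x'\in V_i$. Then $x,x',w_k$ is an independent triple, so
$d(x,x',w_k)\leq t$. Hence the three subsets
$$
V_{123},\qquad N(u)\cap N(w_k),\qquad (N(x)\cup N(x'))\cap N(w_k)
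$$
of $N(w_k)$ have measures at least $t$, $a$ and $2a-t$, respectively. They are
pairwise disjoint, because $u$ is adjacent to $w_j$, while $x,x'$ are adjacent
to both $w_i$ and $u$. This contradicts \eqref{eq:third}, so $u$ has at most
one neighbour in $V_i$.

Next, $N(u)\cap N(w_i)$ misses $N(w_j)$ and so lies in $V_i\cup V_{ik}$. Its
part in $V_{ik}$ has measure $d(u,w_i,w_k)$, which is at most $t$ since
$u,w_i,w_k$ is an independent triple. Thus
\begin{equation}\label{eq:partner}
\mu(N(u)\cap V_i)\geq a-\min(\mu(V_{ik}),t).
\end{equation}
The right-hand side is positive, as $\mu(V_{ik})+t=d(w_i,w_k)<2a$ by Claim
\ref{clm:twins}. So $u$ has exactly one neighbour in $V_i$, and by the
symmetry between $i$ and $j$ we have a perfect matching.

Applying \eqref{eq:partner} to the vertex $u\in V_j$ matched with a given
$x\in V_i$, we get the last two inequalities in \eqref{eq:weights}. The first
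follows by exchanging $j$ and $k$.
\end{proof}

\begin{claim}\label{clm:hexagon}
$|V_1|=|V_2|=|V_3|=2$, and $V_{23}\neq\emptyset$.
\end{claim}
\begin{proof}
By Claim \ref{clm:matching}, the sets $V_1,V_2,V_3$ have the same number $h$
of vertices. If $h=0$, then all $V_{jk}$ are empty by \eqref{eq:private}, and
$w_1,w_2,w_3$ are twins. If $h=1$, then the three matchings form a triangle.
Hence $h\geq2$. On the other hand, adding up the inequalities
\eqref{eq:weights} and using \eqref{eq:degree}, we see that every $x\in V_1$
satisfies
$$
3\mu(x)\geq3a-\rho+\mu(V_1)>\mu(V_1).
$$
So $h=2$.

If $V_{23}$ were empty, both vertices of $V_2$ would have weight at least $a$
by \eqref{eq:weights}, and also $t=d(w_2,w_3)\geq a$. This would give
$\rho=\mu(N(w_2))\geq3a$, contradicting \eqref{eq:third}.
\end{proof}

Write $V_1=\{x,x'\}$ and fix $y\in V_{23}$. Place the five numbers
$$
\mu(x),\quad\mu(x'),\quad\mu(V_{12}),\quad t,\quad\mu(V_{13})
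$$
around a circle. Their sum is $\rho$. Any two consecutive ones add up to at
least $a$: this follows from \eqref{eq:private}, \eqref{eq:weights} and
$\mu(V_{1j})+t=d(w_1,w_j)\geq a$. Summing these five inequalities gives
$5a\leq2\rho$.

Finally, by \eqref{eq:private}, $N(w_1)\cap N(y)$ is a non-empty subset of
$\{x,x'\}$; say it contains $x$. If a vertex $v$ were adjacent to none of
$w_1,y,x,x'$, then $N(w_1)$, $N(y)$ and $N(x)$ would meet $N(v)$ in three
disjoint sets of measure at least $a$, contradicting \eqref{eq:third}. So the
four neighbourhoods cover the graph, and
$$
1\leq\mu(N(w_1)\cup N(y))+\mu(N(x)\cup N(x'))\leq2(2\rho-a).
$$
Thus $a\leq2\rho-1/2$, and Theorem \ref{thm:strong}(a) is proved.

\subsection{The Krein bound}\label{sec:krein}

We no longer assume \eqref{eq:third}. For any vertex $u$ we have
$\rho^2=\sum_v\mu(v)d(u,v)\geq(1-\rho)a$, whence
$a\leq\frac{\rho^2}{1-\rho}\leq\frac\rho2$. As $\Kr(\rho)\geq\rho^2$, we may
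also assume that $a\geq\rho^2$. Then $a\in J_\rho$, and by \eqref{eq:roots} it
suffices to show that $f_K(\rho,a)\geq0$.

Put
$$
b\df\rho-a>0,\qquad e\df\rho-2a\geq0,\qquad D\df1-3\rho+a>0.
$$
Note that $D-e=1-4\rho+3a\geq(1-\rho)(1-3\rho)\geq0$. Multiplying out, we find
\begin{equation}\label{eq:fK}
f_K(\rho,a)=be(D-e)-aD(D-2e).
\end{equation}

Choose non-adjacent $v_1,v_2$ with $d(v_1,v_2)=a$. Let $P$, $Q$ and $I$ be the
sets of vertices adjacent to both, exactly one, and neither of them,
respectively. Then $\mu(P)=a$, $\mu(Q)=2b$ and $\mu(I)=1-2\rho+a=D+\rho$.
Also, $N(w)\subseteq I$ for every $w\in P$. For $v\in I$ let
$$
p(v)\df\mu(N(v)\cap P),\qquad q(v)\df\mu(N(v)\cap Q),
$$
and for a function $F$ on $I$ let $\av F\df\sum_{v\in I}\mu(v)F(v)$.

\begin{claim}\label{clm:counts}
$\av p=a\rho$, $\ \av q\leq2b^2$ and $\av{pq}\geq2a^2b$.
\end{claim}
\begin{proof}
Each $w\in P$ has $\mu(N(w)\cap I)=\rho$. Each $z\in Q$ is non-adjacent to one
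of $v_1,v_2$, and hence $\mu(N(z)\cap I)\leq\rho-a=b$. Double counting of
edges gives the first two statements. Any $w\in P$ and $z\in Q$ are
non-adjacent, since they share the neighbour $v_1$ or $v_2$, and all their
common neighbours lie in $I$. Hence
$\av{pq}=\sum_{w\in P,\,z\in Q}\mu(w)\mu(z)d(w,z)\geq2a^2b$.
\end{proof}

\begin{claim}\label{clm:pointwise}
Everywhere on $I$ we have $p\leq a$, $\ q\leq b$ and $2p+q\geq2a$.
\end{claim}
\begin{proof}
The first bound is obvious, and $2p(v)+q(v)=d(v,v_1)+d(v,v_2)\geq2a$. For the
second bound we need a subset of $N(v)\setminus Q$ of measure at least $a$. If
$P\subseteq N(v)$, take $P$. Otherwise take $N(v)\cap N(w)$ for any
$w\in P\setminus N(v)$.
\end{proof}

In terms of $\xi\df2(a-p)$ and $\eta\df b-q$, Claim \ref{clm:pointwise} says
that
$$
\xi\geq0,\qquad\eta\geq0,\qquad\xi+\eta\leq b.
$$
Let $X\df\av\xi$ and $Y\df\av\eta$. Claim \ref{clm:counts} gives
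\begin{gather}
X=2aD,\qquad Y\geq b(D+\rho)-2b^2=b(D-e),\label{eq:XY}\\
\av{\xi\eta}=2aY-2b\av p+2\av{pq}\geq2a(Y-be).\label{eq:lower}
\end{gather}
The matching upper bound is a form of Milne's inequality. At every point of
$I$,
$$
(X+Y)^2\xi\eta=(\xi+\eta)(Y^2\xi+X^2\eta)-(Y\xi-X\eta)^2\leq b(Y^2\xi+X^2\eta).
$$
Applying $\av\cdot$ and dividing by $X+Y>0$, we get
$(X+Y)\av{\xi\eta}\leq bXY$. Together with \eqref{eq:lower} and $X=2aD$, this
shows that the convex quadratic function
$$
\phi(z)\df(z+2aD)(z-be)-bDz
$$
satisfies $\phi(Y)\leq0$. Also $\phi(0)=-2abDe\leq0$. By \eqref{eq:XY}, the
point $b(D-e)$ lies between $0$ and $Y$, and so, by \eqref{eq:fK},
$$
0\geq\phi(b(D-e))=2b\bigl(aD(D-2e)-be(D-e)\bigr)=-2b\,f_K(\rho,a).
$$
This proves Theorem \ref{thm:strong}(b).

\subsection{Comparison with $a_0$}\label{sec:compare}

For $\rho\leq\rho_0$, Theorem \ref{thm:main} is Theorem \ref{thm:strong}(b).
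For $\rho\geq\rho_0$ we use Theorem \ref{thm:strong}(a), which says that
$$
a(\rho)\leq\max\Bigl(\frac\rho3,\ \min\Bigl(\frac{2\rho}5,\ 2\rho-\frac12\Bigr)\Bigr).
$$
The right-hand side equals $a_0(\rho)$ on $[9/32,1/3]$, and it equals $\rho/3$
on $[\rho_0,9/32]$. It remains to see that the three pieces of $a_0$ on the
latter interval are at least $s\df\rho/3$.

For the first piece, substitution gives
\begin{align*}
g_K(3s,s)&=s^2\bigl((624\sqrt2-914)s^2+(184-124\sqrt2)s+6\sqrt2-9\bigr)\\
&=(3-2\sqrt2)\,s^2\bigl((10+\sqrt2)s-1\bigr)\bigl(3-(26-7\sqrt2)s\bigr).
\end{align*}
All factors are non-negative for $\rho_0/3\leq s\leq1/9$. Moreover,
$s\in J_\rho$ because $1/4\leq\rho\leq1/3$. Hence $s\leq\hKr(\rho)$ by
\eqref{eq:roots}.

For the second piece, $(1-3\rho)/2>\rho/3$ because $\rho\leq\rho_2<3/11$.

For the third piece, $74(\Imp(\rho)-s)=15-140s-2\sqrt R$, where
$R=726s-27-4572s^2$. This is non-negative, since $15-140s>0$ for $s\leq3/32$
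and
$$
(15-140s)^2-4R=37(3-32s)^2.
$$
Theorem \ref{thm:main} is proved. The same computations show that
$a_0(\rho)>\rho/3$ for $\rho_0<\rho<9/32$. \qed

\section{Conclusion}

We have seen that Razborov's bound follows from two facts: the Krein bound
holds for all $\rho\leq1/3$, and the inequality $a>\rho/3$ forces a rigid
configuration around an extremal triple. The three pieces of $a_0$ between
$\rho_0$ and $9/32$ are superseded by $\rho/3$.

Two questions are suggested by the proof and are not settled here. The hexagon
found in Section \ref{sec:comb} is the one that surrounds every independent
triple of the Clebsch graph. Are balanced blow-ups of that graph the only
examples with $\rho\leq1/3$ and $a(G)>\rho/3$? And is the bound $\rho/3$,
which the Petersen graph attains at $\rho=3/10$, attained for any
$\rho\in(\rho_0,3/10)$?

\end{document}
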